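# The amplitude of the phase boundary at the percolation threshold for the two-dimensional site-diluted Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Near the percolation threshold, the critical temperature of the site-diluted Ising model is expected to obey $e^{-2J/kT_C(p)}\simeq A(p-p_c)$. Earlier rigorous work only confines the ratio of the two sides between constants, and values of $A$ come from fits and replica arguments. In this study, the amplitude is proved to exist on the triangular lattice and to factorize as $A=R/\kappa$. Here $R$ is the slope of the site–bond percolation threshold line, and $\sqrt2\le\kappa\le3/2$. For the square lattice the same result, with the same $\kappa$, is proved under one hypothesis: that critical site percolation has the same scaling limit as on the triangular lattice. No numerical input is used.

## 1. Introduction

The site-diluted Ising model is the simplest description of a ferromagnet with frozen non-magnetic impurities. Its Hamiltonian is

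$$H_I=-J\sum_{\langle ij\rangle}\varepsilon_i\varepsilon_j\sigma_i\sigma_j ,\tag{1}$$

where $\sigma_i=\pm1$ and the quenched variables $\varepsilon_i\in\{0,1\}$ are independent with mean $p$. The transition line $T_C(p)$ joins the pure critical point to the percolation threshold $p_c$. Its slope at $p=1$ was computed long ago [1,2].

Kutlu and Genç [3] estimated this line on the square lattice with a microcanonical algorithm and compared it with

$$kT_C(p)/J=\left[\tanh^{-1}\left(e^{-1.45(p-p_c)}\right)\right]^{-1}.\tag{2}$$

Near $p_c$, Eq. (2) has the form expected from scaling theory [4],

$$\tau_C(p):=e^{-2J/kT_C(p)}\simeq A\,(p-p_c),\tag{3}$$

with $A=0.725$. The most accurate numerical study, by Ben Alì Zinati, Gori and Codello [5], gives $A\approx1.616$. For bond dilution, Domany [6] obtained $A=2\ln2$ with replicas.

Rigorous bounds go back to Bergstresser [7]. Let $q_c(p)$ be the critical bond density of site–bond percolation at site density $p$. The comparison of Aizenman, Chayes, Chayes and Newman [8] gives

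$$\frac{1}{1+q_c(p)}\le\frac{\tau_C(p)}{1-q_c(p)}\le1 .\tag{4}$$

Chayes and Schonmann [9] showed that $1-q_c(p)$ is of order $p-p_c$. These results fix the exponent in Eq. (3) but leave a factor of two open. To our knowledge, the existence of $A$ has not been proved on any planar lattice.

In the present paper we prove that the ratio in Eq. (4) converges as $p\downarrow p_c$, that its limit lies between $2/3$ and $1/\sqrt2$, and that Eq. (3) holds. The result is unconditional on the triangular lattice. On the square lattice, which is the lattice of [3,5], it requires hypothesis (U) below, a statement about percolation alone. We build on the near-critical theory of Garban, Pete and Schramm [10,11], the sharp-threshold approach of Bollobás and Riordan [12], and the quasi-crossings of Köhler-Schindler and Tassion [13].

Section 2 describes the model and the known results that are used. In Section 3 the thermal fluctuations are replaced by rare impurities. In Section 4 the transition is shown to be sharp, uniformly near $p_c$. The main theorem is proved and discussed in Section 5, and Section 6 concludes.

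## 2. Model

The triangular or square lattice is drawn with mesh $1/n$, with a lattice direction along a coordinate axis. Distances are in the maximum norm, and $B(z,r)$ is the square of radius $r$ around $z$. We ignore the rounding of lengths to the lattice. Vacant paths use the matching lattice. Positive constants $c,C$ never depend on $n$, and $\mathbb E$ is the disorder average.

We allow couplings $K_e\in[0,\infty]$ and write $y_e=e^{-2K_e}$. An edge is *rigid* if $y_e=0$, *absent* if $y_e=1$, and *thermal* otherwise. In Eq. (1), edges between occupied sites have $y_e=\tau=e^{-2J/kT}$ and all others are absent. The value $\tau_C(p)$ is the supremum of the $\tau$ with positive averaged spontaneous magnetization.

The Fortuin–Kasteleyn (FK) measure $\phi$ gives a set of open edges the weight $2^{\#\text{clusters}}\prod_{e\text{ open}}(1/y_e-1)$. We use its standard properties [14]. Spin correlations are connection probabilities, and magnetization corresponds to percolation. The measure satisfies the FKG inequality and is monotone in the couplings and boundary conditions. Its dual is the FK measure with $y^*=(1-y)/(1+y)$.

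For disjoint vertex sets $X,Y$, let $F(X,Y)$ be the spin correlation after each set has been merged into one spin. By the GHS inequality [15], the magnetization has non-positive second derivatives in non-negative fields. It is therefore subadditive in the fields, and infinite fields give

$$F(X,Y\cup Y')\le F(X,Y)+F(X,Y').\tag{5}$$

For a rectangle $Q$ with a chosen pair of opposite sides, let $F(Q)$ be the correlation between these sides, using only the edges of $Q$. Following [16], put $S(Q)=\log_2(1+F(Q))\ge F(Q)$. Kramers–Wannier duality gives

$$S(Q)+S^*(Q)=1,\tag{6}$$

where $S^*$ refers to the dual couplings and the other two sides.

**Lemma 1.** *There is $\eta_0\in(0,1/2)$ such that the following holds for couplings determined by i.i.d. site variables and i.i.d. edge variables. Consider $N\times10N$ rectangles of both orientations, for some $N\ge1$.*

*(D) If $\mathbb ES<\eta_0$ in the short direction, there is no infinite FK cluster.*

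*(O) If $\mathbb ES>1-\eta_0$ in the long direction, there is one.*

*Proof.* Under any boundary condition, the annulus $B(0,4N)\setminus B(0,N)$ is crossed with probability at most $2F(\text{inner boundary},\text{outer boundary})$. Split the outer boundary into its four sides by Eq. (5). By monotonicity, the term of the right side is at most $F([2N,3N]\times[-5N,5N])$, and similarly for the others. In case (D) the bound has mean below $8\eta_0$.

For well separated annuli these bounds multiply and are independent. A Peierls argument then gives exponential decay of averaged connection probabilities. In case (O), the same argument applies to the dual model by Eq. (6), so the primal model percolates. ∎

Let $\alpha(r,s)$ be the probability that critical site percolation has four alternating arms from radius $r$ to radius $s$. Put $\delta_n=1/(n^2\alpha(1/n,1))$. We use the following known facts.

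**(P1)** [17,18] The function $\alpha$ is quasi-multiplicative and $\alpha(r,s)\ge c(r/s)^{2-c}$. Prescribing the sides on which the arms land costs a constant factor. A fifth disjoint arm costs a factor $C(r/s)^c$.

**(P2)** [17,18] If $|p-p_c|\le K\delta_n$, rectangles of fixed shape and bounded size have occupied crossings, and vacant crossings, with probability bounded below. At $p=p_c+K\delta_n$, the occupied crossing probability of a fixed rectangle tends to $1$ as $K\to\infty$, uniformly in $n\ge n_0(K)$. The same holds for vacant crossings at $p_c-K\delta_n$.

**(P3)** [10, Section 3] A *set of faces* $\Theta$ around a square is a surrounding circuit of four arcs, alternately occupied and vacant. If an annulus has four alternating arms and no fifth, exploring its interfaces from outside reveals a set of faces with unexplored interior. Let $\Theta,\Theta'$ be sets of faces around $B(z,r)$, and let $10/n<\rho<r$. Condition critical percolation inside each on $B(z,\rho)$ being pivotal for joining the occupied faces. The two laws can be coupled so that they induce identical faces around $B(z,\rho)$, except with probability $C(\rho/r)^c$.

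Fact (P3) is stated in [10] for the triangular lattice. Its proof uses only box-crossing estimates and arm separation, which also hold on the square lattice. The last input depends on the lattice.

**(U)** *Critical site percolation converges to the conformally invariant scaling limit of [19,20].*

This is a theorem on the triangular lattice, in any orientation. On the square lattice we take it as a hypothesis. We use two standard consequences.

- The joint law of the connections between finitely many boundary segments of a polygonal domain converges. The limit is independent of the lattice and continuous in the domain [10,20].
- The four-arm exponent is $5/4$ and the half-plane one-arm exponent is $1/3$ [21]. Both remain valid up to unit distance when $|p-p_c|\le K\delta_n$ [17,18].

## 3. The replacement of thermal fluctuations by rare impurities

Define

$$f_y(u)=\frac{2y}{1+u+y(1-u)},\qquad 0\le u\le1,\tag{7}$$

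so that $f_0=0$ and $f_1=1$.

**Lemma 2.** *Let $(y_e)$ and $(y'_e)$ be two families of independent edge variables. If $\mathbb Ef_{y_e}(u)\ge\mathbb Ef_{y'_e}(u)$ for all $e$ and $u$, then $\mathbb ES(Q)$ for the first family is at most that for the second.*

*Proof.* We have $1+F=2Z_=/Z$, where $Z_=$ is the partition function with the two boundary spins equal. The edge $e=ij$ contributes a factor $1+t\sigma_i\sigma_j$ with $t=(1-y_e)/(1+y_e)$. Hence $1+F$ is proportional to $(1+u_1t)/(1+u_0t)$. Here $u_1$ and $u_0$ are the values of $\langle\sigma_i\sigma_j\rangle$ in the absence of $e$, with and without the constraint. Griffiths' inequalities give $0\le u_0\le u_1\le1$. Since $f_{y_e}(u)=(1-t)/(1+ut)$,

$$S=S|_{y_e=0}-\frac1{\ln2}\int_{u_0}^{u_1}\frac{f_{y_e}(u)}{1+u}\,du .$$

Now replace the variables one at a time. ∎

In the *sparse model*, an edge between occupied sites independently has the value $y$ with probability $\pi$ (a *mark*), the value $1$ with probability $\pi'$ (a *cut*), and is rigid otherwise. For $\pi'=0$, Eq. (7) gives $f_{\pi y/(1+y)}\le\pi f_y\le f_{\pi y}$. Applying Lemma 2 for fixed sites, we obtain

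$$\mathbb ES\big|_{\tau=\pi y}\ \le\ \mathbb ES\big|_{\rm sparse}\ \le\ \mathbb ES\big|_{\tau=\pi y/(1+y)} .\tag{8}$$

We regard the sparse model as critical percolation with rigid edges, modified by impurities. An impurity of size $d$ at a site $z$ acts inside $B(z,d)$. There are two classes.

- *Small* impurities ($d=10/n$) occupy or vacate a site, or mark or cut an edge. A cut overrides a mark.
- *Large* impurities ($d=\rho$) make the whole square occupied, make it vacant, or insert a *gate*. In a gate the diagonals divide the square into four triangles. The upper and lower ones are vacant. The left and right ones are occupied and are joined by one edge of value $y$.

Impurities are placed independently, and type $i$ has density $\nu_i\le K/\alpha(d,1)$ per unit area. By (P1),

$$\ell^2\nu_i\,\alpha(d,\ell)\le CK\ell^{c}\qquad(d\le\ell\le1).\tag{9}$$

An impurity is discarded if another large impurity lies within distance $20\rho$. A family is *admissible* if this rule would discard none of its members.

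Let $\mathcal A(z;r,s)$ be the event that four alternating arms cross $B(z,s)\setminus B(z,r)$ for some admissible subfamily of the impurities and some open or closed states of its thermal edges. The subfamily is required to contain no large impurity within $20\rho$ of $z$. The next lemma adapts the stability argument of [11].

**Lemma 3.** *For $1/n\le r\le s\le1$, we have $\mathbb P(\mathcal A(z;r,s))\le C(K)\,\alpha(r,s)$.*

*Proof.* We may assume $r\ge100/n$. The unmodified configuration has four arms from $4r$ to $s/4$ with probability at most $C\alpha(r,s)$. Suppose it does not, and take a subfamily realizing $\mathcal A$. Remove its members that meet this smaller annulus, and put them back one at a time.

One of them, of size $d$ at a site $x$ with $\ell=|x-z|\in[3r,s/3]$, is pivotal for the four-arm event. Therefore

$$\mathcal A(z;r,\ell/2),\qquad\mathcal A(x;2d,\ell/4),\qquad\mathcal A(z;2\ell,s)\tag{10}$$

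all occur. These events and the presence of the impurity are independent. Indeed, if $\ell\ge10\rho$, no impurity meets two of the annuli. If $\ell<10\rho$, the first two events involve no large impurity.

Use induction upward in $s$ and, for fixed $s$, downward in $r$. Assume the bound with a constant $C_1$ for the events in Eq. (10). Summing over $x$ with Eq. (9) gives

$$\mathbb P(\mathcal A(z;r,s))\le(C+CKC_1^3s^c)\,\alpha(r,s).$$

With $C_1=2C$ the induction closes for $s\le s_0(K)$. Larger $s$ cost a constant factor. ∎

Place one impurity of type $i$ at $z$ in critical percolation inside a set of faces $\Theta$. Let $D_i(\Theta)$ be the resulting change in the probability that the occupied faces are joined, with the thermal edge open if there is one. Let $D_i'(\Theta)$ be the probability that this edge is pivotal. Let $h_\rho(\Theta)$ be the probability that $B(z,2\rho)$ is pivotal.

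Given the configuration outside $B(z,2\rho)$, both effects are at most $C\alpha(d,\rho)$. Hence (P3) gives, for faces around $B(z,r)$,

$$\left|\frac{D_i(\Theta)}{h_\rho(\Theta)}-\frac{D_i(\Theta')}{h_\rho(\Theta')}\right|\le C(\rho/r)^c\alpha(d,\rho),\tag{11}$$

and the same bound holds for $D_i'$.

Let $\Theta_0$ be the boundary of $B(z,1)$, with its vertical sides occupied. We measure the impurities by

$$\lambda=\sum_i\nu_iD_i(\Theta_0),\qquad\mu=\sum_i\nu_iD_i'(\Theta_0).\tag{12}$$

For the sparse model these are, up to $o(1)$,

$$\lambda=(p-p_c)a_n-\pi'b_n,\qquad\mu=\pi b_n .\tag{13}$$

Here $a_n$ is the number of sites per unit area times the probability that $z$ is pivotal in $\Theta_0$. Similarly, $b_n$ is the number of edges per unit area times the probability that an edge at $z$ is present and pivotal, averaged over directions. By (P1), both are of order $1/\delta_n$.

In lattice units, the squares $\Theta_0$ for different $n$ are sets of faces around the same point. Eq. (11) with $\rho=10/n$ shows that $a_n/b_n$ is a Cauchy sequence. For fixed $\rho$, the values of $h_\rho$ for $n$ and $n+1$ have ratio tending to $1$, and we may then let $\rho\to0$ in Eq. (11). Thus

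$$a_n/b_n\to R\in(0,\infty),\qquad a_{n+1}/a_n\to1 .\tag{14}$$

**Proposition 1.** *Assume (U). Let $n\to\infty$ in the sparse model, with $y\in(0,1)$ fixed, with $p-p_c$, $\pi$ and $\pi'$ all $O(\delta_n)$, and with the quantities in Eq. (13) converging to $\lambda,\mu$.*

*(a) $\mathbb ES(Q)$ converges to a limit $\Psi_Q(\lambda,\mu,y)$ that does not depend on the lattice.*

*(b) If $\lambda-\mu f_y\le\tilde\lambda-\tilde\mu f_{\tilde y}$ on $[0,1]$, then $\Psi_Q(\lambda,\mu,y)\le\Psi_Q(\tilde\lambda,\tilde\mu,\tilde y)$.*

*(c) If $Q$ is a square, then $\Psi_Q(\lambda,\mu,y)+\Psi_Q(\mu-\lambda,\mu,y^*)=1$.*

*Proof.* A change inside a box affects $S$ only if the box is pivotal for the crossing of $Q$ for some states of the other thermal edges. To see this, change one edge at a time and contract the other rigid edges. An edge that is never pivotal lies on no self-avoiding path between the two sides, so it does not affect their correlation.

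*Step 1: the boundary layer.* Remove the impurities within distance $r_0$ of $\partial Q$. An impurity at distance $r$ from $\partial Q$ matters only if two independent events occur. The first is $\mathcal A$ up to radius $r$. The second is an occupied half-plane arm from $2r$ to a distance of order one, with all added sites present. The change in $\mathbb ES$ is therefore at most

$$C\int_0^{r_0}\alpha(r,1)^{-1}r^{1/3-o(1)}\,dr\le Cr_0^{1/12-o(1)} .$$

From now on all impurities are placed outside this layer.

*Step 2: exchange of small for large impurities.* By (P1), a gate has $D'(\Theta_0)\ge c\alpha(\rho,1)$. The occupied and vacant squares have $\pm D(\Theta_0)\ge c\alpha(\rho,1)$. All these effects are $O(\alpha(\rho,1))$. Hence there are densities of large impurities, of order at most $1/\alpha(\rho,1)$, that give exactly the same sums in Eq. (12) as the small ones.

Multiply the small densities by $1-s$ and the large ones by $s$. The derivative of $\mathbb ES$ in $s$ is a signed sum, weighted by the densities, of terms $\mathbb E\nabla S$. Here $\nabla S$ is the change caused by inserting an impurity of type $i$ and size $d$ at $z$. For fixed $r_0$, an error $o(\alpha(d,r_0))$ in each term is negligible. Take $\rho\ll r_1\ll r_2\ll r_0$.

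First remove all other impurities placed in $B(z,2r_2)$. There are two cases.

- Another large impurity lies within $20\rho$ of $z$. This has probability at most $C\rho^c$. Then $\nabla S$ vanishes before and after the removal, unless the independent event $\mathcal A(z;22d,r_0)$ occurs.
- There is no such impurity. The removal changes $\nabla S$ only if $\mathcal A(z;22d,r_0)$ occurs and a removed impurity is pivotal for some admissible subfamily. This gives the events of Eq. (10) with $\ell\le2r_2$, where radii around $z$ below $22d$ are omitted.

By Lemma 3 and Eq. (9), the total error is at most $Cr_2^c\alpha(d,r_0)$.

Now $B(z,r_2)$ contains critical percolation. A fifth arm between $r_1$ and $r_2$ contributes at most $C(r_1/r_2)^c\alpha(d,r_0)$. Otherwise $\nabla S$ can be non-zero only if the exploration finds a set of faces $\Theta$ around $B(z,r_1)$.

The interior of $\Theta$ then acts as a single edge between the occupied faces, with value $0$, $y$ or $1$. Let $S_0,S_y,S_1$ be the corresponding values of $S$. The conditional mean of $\nabla S$ is

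$$D_i(\Theta)(S_0-S_1)-D'_i(\Theta)(S_0-S_y).$$

By Eq. (11) we may replace $D_i(\Theta)$ by $D_i(\Theta_0)h_\rho(\Theta)/h_\rho(\Theta_0)$, and likewise for $D_i'$. Since $h_\rho(\Theta)\le C\alpha(\rho,r_1)$, and $S_0\neq S_1$ requires $\mathcal A(z;3r_2,r_0)$, the averaged error is at most $C(\rho/r_1)^c\alpha(d,r_0)$.

After this replacement the type enters only through the sums in Eq. (12), so the small and large terms cancel. Thus the values of $\mathbb ES$ at $s=0$ and $s=1$ differ by an amount that tends to zero with $\rho$, uniformly in large $n$.

*Step 3: the limit.* Fix $r_0$ and $\rho$. By (U), the densities of large impurities converge, so their positions converge to a Poisson process. Given the positions, $S$ depends only on the connections between finitely many segments. By (U) again, $\mathbb ES$ has a lattice-independent limit. Letting $\rho\to0$ and then $r_0\to0$ proves (a).

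For (b), realize both triples with the same site density, $(p-p_c)a_n=\lambda_0\ge\max(\lambda,\tilde\lambda)$, and adjust $\pi'$. Between occupied sites we then have $\mathbb Ef_{y_e}=(\lambda_0-\lambda+\mu f_y)/b_n$, and Lemma 2 applies.

For (c), use the model with large impurities on the triangular lattice. Its dual network consists of the vacant clusters, joined through the gates by edges of value $y^*$. Exchange occupied and vacant sites and rotate by $90^\circ$. The result is a model of the same kind on the rotated lattice. An open thermal edge becomes a closed one, so $(D_i,D_i')$ becomes $(D_i'-D_i,D_i')$. The new parameters are $(\mu-\lambda,\mu,y^*)$, and Eq. (6) gives (c). ∎

## 4. The sharpness of the transition near the percolation threshold

This section does not use (U) and holds on both lattices. A triple $(\lambda,\mu,y)$ now denotes the sparse model with $p=p_c+\lambda/a_n$, $\pi=\mu/b_n$ and $\pi'=0$. Constants may depend on the triple and on the increment $\theta$ below. The essential point is that they do not depend on $n$.

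A *sprinkling of strength $\zeta$* occupies each vacant site and removes each mark, independently, with probability at least $\zeta\delta_n$.

**Lemma 4.** *Let sites be occupied independently with probabilities within $K\delta_n$ of $p_c$, and let marks have probabilities at most $K\delta_n$. For a fixed rectangle there is an integer $M\ge2$, determined by the disorder in it, with $\mathbb P(M>m)\le Ce^{-cm}$ and the following property. For every $\zeta\le1$, a sprinkling of strength $\zeta$ creates a rigid lengthwise crossing with conditional probability at least $(\zeta/M)^{CM}$. The same holds for vacant crossings when sites are vacated.*

*Proof.* We show that the bound $(\zeta/m)^{Cm}$ holds except with probability $Ce^{-cm}$, and take $M$ to be the least $m$ for which it holds. Put $\ell=1/m$ and $\delta'=\delta_{n\ell}$, so that $c\delta_n\le\delta'\le m^2\delta_n$. Fix a small $\eta$.

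Suppose first that $n\ell$ exceeds a large constant. Add sites with probability $M_0\delta'$. Treat each mark as vacating one endpoint of its edge. By (P2), for large $M_0$, a $20\ell\times\ell$ rectangle then has a rigid crossing with probability at least $1-\eta$.

Among the sites added in this rectangle, choose a minimal set that produces a rigid crossing of the concentric $20\ell\times3\ell$ rectangle. Each chosen site is pivotal. If it is at distance at least $\ell$ from the ends, it has four arms to distance $\ell$. By Lemma 3, rescaled by $m$, the mean number of such sites is at most $C(M_0)$. So, with probability at least $1-2\eta$, a bounded number of added sites produces a rigid crossing of the central $18\ell\times3\ell$ rectangle.

These events define a finitely dependent percolation of density close to one on a grid of mesh of order $\ell$. By [22] and the usual Peierls estimate, it has $cm$ disjoint crossings of the fixed rectangle, except with probability $Ce^{-cm}$. The shortest has at most $Cm$ steps. By Markov's inequality, outside a set of disorders of probability $Ce^{-cm}$, the conditional probability that $Cm$ added sites suffice is at least $1/2$.

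A sprinkling of strength $\zeta$ can be coupled to retain each added site independently with probability $\zeta/(M_0m^2)$. This gives the bound.

If $n\ell$ is bounded, a straight rigid path is created with probability at least $(\zeta\delta_n)^{Cn}\ge(\zeta/m)^{Cm}$. Vacant crossings are treated in the same way. ∎

Let $H(w,h)$ and $V(w,h)$ be the events that a rectangle of width $w$ and height $h$ has an open horizontal, respectively vertical, FK crossing. Let $P$ be the disorder average of the free infinite-volume FK measure. It has the symmetries of the lattice, and it is positively associated by the Harris and FKG inequalities.

**Lemma 5.** *Let $0<\theta<\mu$. Let $P_-$ and $P_+$ correspond to $(\lambda,\mu,y)$ and $(\lambda+\theta,\mu-\theta,y)$. There are $c_1,m_0,n_0$ such that, for $m\ge m_0$, $n\ge n_0$, $3m\le w\le20m$ and $m\le h\le20m$,*

$$P_-(H(w,h))\ge m^{-c_1}\ \Longrightarrow\ P_+(H(w-2m,h+2m))>1-m^{-c_1}.$$

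*The same holds with the directions exchanged.*

*Proof.* Tile the plane by unit blocks. Give each block $B$ an independent variable $Z_B$ with density $\frac12e^{-|z-s|}$, where $0\le s\le1$. In $B$, use the parameters

$$(\lambda+\theta g(Z_B),\ \mu-\theta g(Z_B),\ y),\qquad g(z)=\tfrac12+\frac{z}{2(1+|z|)} .$$

This model lies between $P_-$ and $P_+$.

Let $A_j=H(w-2j,h+2j)$ for concentric rectangles, $0\le j\le m$. These events increase with $j$. Divide the indices into windows of length $\sqrt m$. The probabilities that $1_{A_j}$ varies within a window sum to at most one. So some window has this probability at most $2m^{-1/2}$ for at least half of the values of $s$. Let $A$ be the event $A_j$ with $j$ uniform in that window, and let $P_s$ be its averaged probability.

*Step 1: the derivative controls the influence of blocks.* This is a comparison of Aizenman–Grimmett type [23], made uniform in $n$. Let $\Lambda_k$ be the union of the blocks within $k$ steps of $B$. Let $\Delta_k$ be the difference of $\phi(A)$ between making all edges touching $\Lambda_k$ rigid and making them absent. Then $\Delta_k\le\Delta_{k+1}$, and $\Delta_{k+1}$ is independent of the variables in the ring $\Lambda_{k+1}\setminus\Lambda_k$. Put $I_B=\mathbb E\Delta_0$ and $\Phi(Z)=\mathbb E[\phi(A)\mid Z]$.

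For $k\ge2$, choose $Ck$ rectangles of fixed size along the middle of the ring whose crossings form a circuit. Call the ring *good* if $|Z_{B'}|\le k^2$ on it and the variables $M$ of Lemma 4, of both kinds, sum to at most $k^2$. Given $Z$, these variables are finitely dependent with exponential tails. So the ring is bad with probability $\beta_k\le\min(1,C^ke^{-ck^2})$.

On a good ring, raising every $Z_{B'}$ by one is a sprinkling of strength $ck^{-4}$. It creates a rigid circuit with conditional probability at least $e^{-Ck^2\ln k}$. Lowering them creates a vacant circuit with the same lower bound.

Let $k(B)$ be one tenth of the larger of $m$ and the distance from $B$ to the rectangles of the $A_j$. For $k<k(B)$, either circuit makes $\phi(A)$ independent of the couplings inside it. Indeed, the FK measure factorizes across the circuit, a rigid circuit stops dual crossings, and a vacant circuit stops open ones. Therefore

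$$\mathbb E\Delta_k\le\beta_k\,\mathbb E\Delta_{k+1}+e^{Ck^2\ln k}\,\mathbb E\left[\Phi(Z+1_{\rm ring})-\Phi(Z-1_{\rm ring})\right].$$

A shift of at most one changes the density of each $Z_{B'}$ by at most a factor $e$. So the last expectation is at most $e^{Ck}\sum_{B'\in\rm ring}\mathbb E\,\partial_{B'}\Phi$.

Iterate from $k=2$ to $k(B)$. The product $\prod_{j<k}\beta_j\le Ce^{-ck^3}$ dominates the factors $e^{Ck^2\ln k}$. Summing over $B$ and using monotonicity of $\Phi$, we get for almost every $s$

$$\sum_BI_B\le C\,\frac{dP_s}{ds}+Ce^{-cm}.\tag{15}$$

*Step 2: the total influence is large.* For an event in a product of probability spaces, let $\mathrm{Inf}_i$ be the probability that it is not determined by the coordinates other than $i$. Then [24,25]

$$\sum_i\mathrm{Inf}_i\ge c\,\mathbb P(A)(1-\mathbb P(A))\ln\frac1{2\max_i\mathrm{Inf}_i}.\tag{16}$$

The case of countably many coordinates follows by conditioning on all but finitely many and passing to the limit.

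Generate the FK configuration by heat-bath dynamics, as the increasing limit of runs started from the minimal configuration in growing free boxes at earlier and earlier times. Group the disorder and the update variables of each block into one coordinate. By monotonicity, any change of this coordinate leaves the configuration between those obtained by freezing the edges touching the block closed and open. So its influence is at most $I_B$. The index $j$ is one more coordinate, with influence at most $2m^{-1/2}$ for half of the values of $s$.

Next we compare influences by translation, as in [26]. A unit translate of $A_j$ lies between $A_{j-1}$ and $A_{j+1}$. Averaging over the window shows that $I_B$ changes by at most $Cm^{-1/2}$ between neighbouring blocks. If some $I_B\ge m^{-1/4}$, it follows that $\sum_BI_B\ge cm^{1/4}$. Otherwise the logarithm in Eq. (16) is at least $c\ln m$.

In both cases Eq. (15) gives

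$$\frac{dP_s}{ds}\ge cP_s(1-P_s)\ln m$$

for half of the values of $s$, as long as $m^{-1/4}\le P_s\le1-m^{-1/4}$. Integration proves the lemma. ∎

The next lemma uses the quasi-crossing idea of [13]. We give a proof because the triangular lattice lacks the $90^\circ$ symmetry assumed there.

**Lemma 6.** *For $\gamma>0$ and $m_0$ there is $m_1$, independent of large $n$, with the following property. For some $m\in[m_0,m_1]$, a horizontal or vertical $10m\times m$ rectangle has a lengthwise open crossing with $P$-probability at least $m^{-\gamma}$, or the same holds for a dual crossing.*

*Proof.* Suppose that this fails on a long range of scales. Call an event at scale $w$ *likely* if it fails with probability at most $Cw^{-c}$, with constants depending only on $\gamma$.

*Step 1: two likely crossings.* Put $\gamma'=10^{-4}\gamma$. Let $h(w)$ be the largest integer $h$ for which $V(w,h)$ fails with probability at most $w^{-\gamma'}$. Our assumption gives $w/11\le h(w)\le11w$.

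The event $H(w,1.2h(w))$ also fails with probability at most $w^{-\gamma'}$. Otherwise we could glue dual vertical crossings of height $1.2h(w)$ using dual horizontal crossings of height $h(w)+1$. This would give a dual crossing of length $10w$ with probability above $w^{-\gamma}$.

Since $h(w)$ is comparable to $w$, every interval $[w_0,Cw_0]$ contains a $w$ with $h(1.05w)\le1.1h(w)$. For such a *good* $w$, and $h=h(w)$,

$$V(w,h)\ \text{ and }\ H(1.05w,1.4h)\ \text{ are likely.}\tag{17}$$

The same holds with the directions exchanged.

*Step 2: linking the scales.* We construct growing rectangles $R_i\subset R_i'$ with alternating crossing directions. An *$i$-path* is an open crossing of $R_i$ in its direction. Such a crossing will remain likely when the transverse side is reduced by the factor $7/8$. We start from concentric rectangles $1.05w\times1.6h$ and $1.05w\times2h$, crossed horizontally, with $w$ good and large.

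Say that $R_i=I\times[-t,t]$ is crossed vertically. Divide the bottom of the reduced rectangle into intervals of length $|I|/100$. By the square-root trick, a crossing starting in one of them, $T$, is likely. By small translations and a reflection, it is likely that there are four $i$-paths, called *flanks*. They start from the bottom and from the top, on the left and on the right of $T$.

Choose a good $w$ between $1000$ and $C$ times the diameter of $R_i'$. By Eq. (17) and the square-root trick, there is an interval $I'\supset T$ of length $w$ such that a vertical crossing $\xi_+$ of $I'\times[-t,h-t]$ starting in $T\times\{-t\}$ is likely. The reflected event gives a downward path $\xi_-$ from $T\times\{t\}$.

Let $R_{i+1}$ and $R'_{i+1}$ be the rectangles $1.05w\times1.6h$ and $1.05w\times2h$ centred at the midpoint of $I'\times\{0\}$, crossed horizontally. Then $R_i'\subset R'_{i+1}$. We claim that, on the above events, $\xi_\pm$ and every $(i+1)$-path are each joined to an $i$-path inside $R'_{i+1}$.

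Let $\Sigma$ be the part of $R_{i+1}$ between heights $-t$ and $t$. An open vertical crossing of $\Sigma$ that meets no flank and is not an $i$-path lies to the left of all four flanks or to the right of all four. The initial pieces of $\xi_\pm$ start in $T$, so they cannot do this. This proves the claim for $\xi_\pm$, and for any $(i+1)$-path that meets them.

An $(i+1)$-path that avoids both must separate their initial pieces in $\Sigma$. Otherwise a curve would join the top and bottom of $R_{i+1}$ without meeting it. It therefore contains a vertical crossing of $\Sigma$ lying between these pieces. That crossing is neither to the left nor to the right of all flanks, so the claim follows.

*Step 3: the contradiction.* The scales grow geometrically. If the first is large, all these increasing events hold together with probability at least $1/2$. By (P2), a transverse crossing of $R_0$ has probability at least some $c_0>0$, and it joins all $0$-paths.

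With probability at least $c_0/2$, the paths $\xi_\pm$ of any given stage are therefore joined, and $V(1.05w,1.8h)$ occurs. Gluing with Eq. (17) gives a lengthwise crossing of a $1.05w\times10.5w$ rectangle, with probability bounded below independently of the stage. For large $w$ this contradicts the assumption. ∎

**Proposition 2.** *Let $0<\theta<\min(\mu,y,1-y)$. There is $N_1$ such that, for all large $n$ and some integer $N\le N_1$, one of the following holds with $\eta_0/2$ in place of $\eta_0$:*

- *condition (D) at $(\lambda-\theta,\mu+\theta,y+\theta)$;*
- *condition (O) at $(\lambda+\theta,\mu-\theta,y-\theta)$.*

*Proof.* Apply Lemma 6 at $(\lambda,\mu,y)$ with $\gamma$ small and $m_0$ large. Suppose that it gives a dual crossing. Glue its translates and lattice rotations, and replace $m$ by $20m$. Then dual lengthwise crossings of $11m\times m$ rectangles have probability at least $m^{-C\gamma}$ in both directions. For small $\gamma$, the contrapositive of Lemma 5 shows that at $(\lambda-\theta,\mu+\theta,y)$ dual lengthwise crossings of $9m\times3m$ rectangles have probability at least $1-m^{-c_1}$.

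Let $N=\lceil m^{1+c_1/4}\rceil$, and let $Q$ be an $N\times10N$ rectangle. By a union bound, except with probability $Cm^{-c_1/2}$, the middle third of $Q$ contains $cm^{c_1/4}$ disjoint dual lengthwise crossings. The same holds under the free measure $\phi_Q$ of $Q$.

Let $E$ be the event that the middle third is crossed in the short direction, and let $L$ be the least number of thermal edges that must be opened to realize $E$. We use the inequality [14, Theorem 2.53]

$$\frac{d\ln\phi_Q(E)}{d\ln(1/y-1)}\ge\phi_Q(L),$$

as in [27]. The mean of $L$ increases with $y$. Hence, outside a set of disorders whose probability vanishes as $m\to\infty$, we have $\phi_Q(E)\le\exp(-cm^{c_1/4})$ at $y+\theta$.

It remains to merge the two sides of $Q$. By (P2) and the BK inequality, the number of disjoint occupied crossings of a unit annulus has bounded mean. Apply Menger's theorem to such annuli along a line. This gives a set $W_1$ in the first third of $Q$ that meets every occupied crossing of that third, with $\mathbb E|W_1|\le CN$. Choose $W_2$ in the last third in the same way. Monotonicity and Eq. (5) give

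$$F(Q)\le F(W_1,W_2)\le|W_1||W_2|\,\phi_Q(E).$$

Since also $F(Q)\le1$, it follows that $\mathbb ES(Q)<\eta_0/2$ when $m_0$ is large.

If Lemma 6 gives an open crossing, apply Lemma 5 directly and repeat the argument for the dual model. The dual of the free measure dominates the free dual measure in $Q$. For the cutsets, count one endpoint of each marked edge as vacant, apply Menger's theorem to vacant paths, and take the dual vertices adjacent to the resulting sites. Eq. (6) then gives (O). ∎

## 5. Results and discussion

**Theorem.** *There is a constant $\kappa$ with $\sqrt2\le\kappa\le3/2$ such that, for the site-diluted Ising model on the triangular lattice,*

$$\lim_{p\downarrow p_c}\frac{e^{-2J/kT_C(p)}}{p-p_c}=\frac R\kappa,\qquad R=\lim_{p\downarrow p_c}\frac{1-q_c(p)}{p-p_c}\in(0,\infty).\tag{18}$$

*If (U) holds on the square lattice, then Eq. (18) holds there with the same $\kappa$.*

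*Proof.* Take $R$ from Eq. (14). Let $\kappa_-$ and $\kappa_+$ be the smallest and largest limit points of $R(p-p_c)/\tau_C(p)$ as $p\downarrow p_c$, over the lattices that satisfy (U).

Call a triple *disordered* if $\Psi$ satisfies (D) for some $N$, and *ordered* if it satisfies (O) for some $N$. In Proposition 2, the value of $N$ and the alternative are constant along a subsequence of $n$. By Proposition 1(a),

$$(\lambda-\theta,\mu+\theta,y+\theta)\text{ is disordered, or }(\lambda+\theta,\mu-\theta,y-\theta)\text{ is ordered.}\tag{19}$$

*Existence of the limit.* Let $\lambda>0$. By Eq. (14) we can choose $n=n(p)$ with $(p-p_c)a_n\to\lambda$. If $(\lambda,\mu,y)$ is disordered, Eq. (8) and Lemma 1 give $\tau_C(p)\le\mu y/b_n$ for $p$ near $p_c$. If it is ordered, they give $\tau_C(p)\ge\mu y/((1+y)b_n)$. Thus

$$\text{disordered}\ \Rightarrow\ \kappa_-\ge\frac{\lambda}{\mu y},\qquad\text{ordered}\ \Rightarrow\ \kappa_+\le\frac{(1+y)\lambda}{\mu y}.\tag{20}$$

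Take $\mu=1/y$ and let $\theta\to0$ in Eq. (19). For every $\lambda>0$ and every $y$, either $\kappa_-\ge\lambda$ or $\kappa_+\le(1+y)\lambda$. If $\kappa_-<\lambda<\kappa_+$, both fail for small $y$. Hence $\kappa_-=\kappa_+=:\kappa$.

*Bounds.* We compare a triple with its dual, in the spirit of [28]. The functions in Proposition 1(b) for $(\lambda,\mu,y)$ and $(\mu-\lambda,\mu,y^*)$ differ by

$$2\lambda-\mu y\left[\frac{2}{1+u+y(1-u)}+\frac{1+u}{1+uy}\right].$$

On $[0,1]$ we have $2\sqrt2\le2/(1+u)+(1+u)\le3$. So the bracket lies between $2\sqrt2/(1+y)$ and $3$.

If $\lambda/(\mu y)<\sqrt2/(1+y)$, Proposition 1(b,c) gives $\Psi_Q\le1/2$ for every square. By monotonicity the triple is not ordered, and neither is any nearby triple. For small $\theta$ the first alternative in Eq. (19) must hold, so $\kappa\ge\lambda/(\mu y)$.

If $\lambda/(\mu y)>3/2$, then $\Psi_Q\ge1/2$ for every square. The same reasoning gives $\kappa\le(1+y)\lambda/(\mu y)$. Letting $y\to0$ yields $\sqrt2\le\kappa\le3/2$.

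*Identification of $R$.* Site–bond percolation is the sparse model with $\pi=0$ and $\pi'=1-q$. By Proposition 1(a), its limiting crossing probabilities equal those of pure site percolation with $\lambda=(p-p_c)a_n-(1-q)b_n$. By (P2), these satisfy (O) on large rectangles when $\lambda>0$, and (D) when $\lambda<0$. Lemma 1 gives $(1-q_c(p))b_n\sim(p-p_c)a_n$, which is the second part of Eq. (18). ∎

In terms of the temperature, the theorem reads

$$\frac{kT_C(p)}{J}=\frac{2}{-\ln(p-p_c)+\ln(\kappa/R)+o(1)} .$$

The lattice enters only through the percolation quantities $p_c$ and $R$. The ratio in Eq. (4), previously known only to lie between $1/2$ and $1$, converges to a number between $0.666$ and $0.708$. Thus $R$ determines the amplitude to within $3\%$.

For bond dilution of the square lattice the analogue of $R$ equals $2$, so Domany's replica value [6] corresponds to $\kappa=1/\ln2\approx1.443$. This lies in our interval, but we do not prove that it is exact.

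Hammersley's inequality [29] gives $q_c(p)\le p_c/p$. Hence $R\ge1/p_c$ and $A\ge2/(3p_c)$. This lower bound is $4/3$ on the triangular lattice. Under (U) it is about $1.12$ on the square lattice, well above the value $0.725$ implied by Eq. (2). Combined with the numerical estimate of [5], the theorem predicts $2.28\lesssim R\lesssim2.43$ on the square lattice. This prediction can be tested by simulating percolation alone.

## 6. Conclusion

The law $e^{-2J/kT_C(p)}\sim A(p-p_c)$ has been proved for the site-diluted Ising model on the triangular lattice. Its amplitude is the site–bond percolation slope divided by a constant $\kappa\in[\sqrt2,3/2]$.

On the square lattice, the uniform sharpness of Section 4 is unconditional, while the existence of the amplitude has been reduced to the universality of critical site percolation. That hypothesis is not proved here, and the exact value of $\kappa$ is not determined.
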